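\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,enumerate}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\def\e{\mathbf{e}}
\def\E{\mathbb{E}}
\def\R{\mathbb{R}}
\def\Pb{\mathbb{P}}
\def\A{\mathcal{A}}
\def\D{\mathcal{D}}
\def\LL{\mathcal{L}}
\def\W{\mathcal{W}}
\def\bP{\overline{\Pi}}
\def\eps{\varepsilon}
\allowdisplaybreaks

\begin{document}

\title[Extreme values of branching L\'evy processes]{Extreme values of critical and subcritical branching L\'evy processes with heavy tails and arbitrary offspring distribution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the all-time maximum of a critical or subcritical branching L\'evy process whose L\'evy measure has a regularly varying right tail. Nothing is assumed about the offspring distribution, the negative jumps or the index of the tail. We give a necessary and sufficient condition for the maximum to be caused by a single jump, which is always met by stable processes with positive jumps. Whether or not the condition holds, the tail of the maximum is equivalent to the solution of an effective equation without positive jumps. We solve this equation asymptotically in the regularly varying cases, including at the phase transition.
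\end{abstract}

\maketitle

\section{Statement of the main results}

\subsection{Introduction}
Let $L$ be a real L\'evy process with L\'evy measure $\Pi$, and let $\boldsymbol p=(p_n)_{n\geq0}$ be an offspring distribution with mean $m$. One ancestor is placed at the origin. Every particle follows an independent copy of $L$ during a standard exponential lifetime, and is then replaced, where it stands, by a number of children with law $\boldsymbol p$. Our only assumptions on $\boldsymbol p$ are
$$m\leq 1\qquad\text{and}\qquad p_1\neq1 .$$
The total progeny is then finite, and so is the supremum ${\bf M}$ of all the positions ever occupied. We set
$$u(x)=\Pb({\bf M}\geq x),\qquad \bP(x)=\Pi([x,+\infty)),\qquad \psi(s)=\sum_{n\geq0}p_n(1-s)^n-(1-s).$$
The function $\psi$ is an increasing bijection from $[0,1]$ onto $[0,p_0]$. Asymptotics are taken as $x\to+\infty$ unless otherwise stated, and our heavy-tail assumption is:
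\begin{equation}\tag{H}\label{H}
\bP\text{ is regularly varying with index }-\alpha,\text{ for some }\alpha\in(0,+\infty).
\end{equation}
For large $x$, define
$$q(x)=\psi^{-1}\big(\bP(x)\big)\qquad\text{and}\qquad t_x=q(x)/\bP(x).$$
The probability $\tilde q$ that some particle makes a jump of size at least $x$ solves $\psi(\tilde q)=(1-\tilde q)\bP(x)$, so it is equivalent to $q(x)$. The first theorem says exactly when this event accounts for the tail of ${\bf M}$.

\begin{theorem}\label{theo:1}
Assume \eqref{H}. The asymptotics
\begin{equation}\label{eq:jump}
\Pb({\bf M}\geq x)\sim\psi^{-1}\big(\bP(x)\big)
\end{equation}
holds if and only if $L_{t_x}/x\to0$ in probability.
\end{theorem}

\begin{corollary}\label{cor}
Assume \eqref{H}.
\begin{enumerate}[$i)$]
\item If $m<1$, then $\Pb({\bf M}\geq x)\sim \bP(x)/(1-m)$.
\item If $\alpha<2$ and $\Pi((-\infty,-x])=O(x^{-\rho})$ for some $\rho>\alpha/2$, then \eqref{eq:jump} holds for every $\boldsymbol p$. In particular, if $L$ is any $\alpha$-stable process with positive jumps, strictly stable or not, and $\Pb(L_1\geq x)\sim\kappa x^{-\alpha}$, then for every $\boldsymbol p$
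\begin{equation}\label{eq:stable}
\Pb({\bf M}\geq x)\sim\psi^{-1}(\kappa x^{-\alpha}).
\end{equation}
\item If $L_1$ has a finite nonzero mean, \eqref{eq:jump} holds for every $\boldsymbol p$ if and only if $x^2\bP(x)\to+\infty$. If $L_1$ is centered with finite variance, it holds for every $\boldsymbol p$ if and only if $x^4\bP(x)\to+\infty$.
\end{enumerate}
\end{corollary}

\begin{remark}
If $m=1$ and $\boldsymbol p$ has finite variance, then $\psi(s)\sim\mathrm{Var}(\boldsymbol p)s^2/2$ at $0$, and \eqref{eq:stable} is the known formula $\sqrt{2\kappa/\mathrm{Var}(\boldsymbol p)}\,x^{-\alpha/2}$. If $m=1$ and $\sum_{j\geq n}jp_j\sim(\log n)^{-b}$ with $b>0$, it gives $\kappa(\alpha\log x)^bx^{-\alpha}$. Formula \eqref{eq:stable} also applies when $\psi$ is not regularly varying, and shows that $u$ is then not regularly varying either.
\end{remark}

The next theorem does not require the condition of Theorem \ref{theo:1}. Under \eqref{H}, fix a smooth decreasing function $g\sim\bP$ such that $x^jg^{(j)}(x)=O(g(x))$ for all $j$; it exists by \cite[Theorem 1.8.2]{BGT}. Let $L^\circ$ be $L$ with its jumps below $-1$ removed. Put $b=\E[L_1^\circ]$ if $\alpha>1$ and $b=0$ otherwise. Put $a=\mathrm{Var}(L_1^\circ)$ if $\alpha>2$ and $a=1$ otherwise. Define
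\begin{equation}\label{eq:D}
\D f(x)=\frac a2f''(x)-bf'(x)+\int_{(-\infty,-1)}\big(f(x-y)-f(x)\big)\Pi(dy).
\end{equation}

\begin{theorem}\label{theo:2}
Assume \eqref{H}. On some half-line $(x_0,+\infty)$, the equation
\begin{equation}\label{eq:v}
\D v+g=\psi(v)
\end{equation}
has a classical solution with values in $(0,1)$ that tends to $0$ at infinity. Every such solution satisfies
$$\Pb({\bf M}\geq x)\sim v(x).$$
The same statements hold with \eqref{eq:v} replaced by the following differential equations, where $\mu=\E[L_1]$ and $\sigma^2=\mathrm{Var}(L_1)$:
\begin{enumerate}[$i)$]
\item $-\mu v'+g=\psi(v)$, if $\mu\neq0$ and $\E|L_1|^{1+\delta}<+\infty$ for some $\delta>0$;
\item $\frac{\sigma^2}2v''+g=\psi(v)$, if $\mu=0$ and $\E|L_1|^{2+\delta}<+\infty$ for some $\delta>0$.
\end{enumerate}
\end{theorem}

Thus the positive jumps act only through their tail, which is a source term, and through their first two moments. In general $v$ has no closed form, but the answer becomes explicit under regular variation. Suppose that there is a regularly varying function $T$ of index $\rho\in(0,2]$ such that
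\begin{equation}\label{eq:Y}
\frac{L_{T(x)}}{x}\xrightarrow{\text{(law)}}Y,\qquad\text{where }\E\big[e^{\lambda Y}\big]=\exp(c_Y\lambda^\rho)\text{ for }\lambda\geq0,\quad c_Y\neq0 .
\end{equation}
This covers a nonzero mean ($T(x)=x$, $c_Y=\mu$), the centered finite variance case ($T(x)=x^2$, $c_Y=\sigma^2/2$), and attraction to a strictly stable law without positive jumps. Attraction to a stable law with positive jumps falls under Corollary \ref{cor} $ii)$.

\begin{theorem}\label{theo:3}
Assume \eqref{eq:Y}, and that $\psi$ is regularly varying at $0$ with index $\gamma\in(1,2]$. Set $\alpha^*=\rho\gamma/(\gamma-1)$ and
$$K=c_Y\frac{\Gamma(\theta+\rho)}{\Gamma(\theta)},\qquad\text{where }\theta=\frac{\rho}{\gamma-1}\text{ if }c_Y>0,\quad\theta=\alpha-\rho\text{ if }c_Y<0 .$$
\begin{enumerate}[$i)$]
\item Assume \eqref{H}. If $\alpha<\alpha^*$, then \eqref{eq:jump} holds. If $\alpha\geq\alpha^*$, then $\Pb({\bf M}\geq x)\sim s(x)$, where $s(x)$ is the unique root in $(0,1)$ of
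\begin{equation}\label{eq:s}
\psi(s)=\bP(x)+K\frac{s}{T(x)} .
\end{equation}
\item Assume $c_Y>0$, but not \eqref{H}, and let $s_0(x)$ be the positive root of $\psi(s)=Ks/T(x)$. Then $\Pb({\bf M}\geq x)\sim s_0(x)$ if and only if $\bP(x)=o\big(\psi(s_0(x))\big)$.
\end{enumerate}
\end{theorem}

\begin{remark}
Let $m=1$ and $V=\mathrm{Var}(\boldsymbol p)<+\infty$. If $L_1$ is centered with variance $\sigma^2$ and $x^4\bP(x)\to\kappa\in[0,+\infty)$, then
$$x^2\,\Pb({\bf M}\geq x)\longrightarrow\frac{3\sigma^2+\sqrt{9\sigma^4+2\kappa V}}{V}.$$
If $L_1$ has mean $\mu\neq0$ and $x^2\bP(x)\to\kappa\in(0,+\infty)$, then $x\,\Pb({\bf M}\geq x)\to(\mu+\sqrt{\mu^2+2\kappa V})/V$.
\end{remark}

Formula \eqref{eq:stable} is due to Lalley \& Shao \cite{LS2} for symmetric processes and binary branching, and to Profeta \cite{Pro1} for strictly stable processes when $\boldsymbol p$ has a third moment. Hou, Jiang, Ren \& Song \cite{HJRS2} proved it for all subcritical laws, and for critical laws with finite variance or with $\sum_{j\geq n}p_j\sim cn^{-\gamma}$, $\gamma\in(1,2)$. For the latter laws, Profeta \cite{Pro2} obtained \eqref{eq:jump} when $\alpha<2$ and the left tail is dominated by the right one. In discrete time, Maillard \cite{Mai} had earlier given a sufficient criterion for the one big jump behavior of tree-indexed walks. He applied it to offspring laws attracted to a stable law, strictly below the threshold $\alpha^*$. That threshold is also known from the scaling limits of discrete snakes \cite{JM,Mar}.

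For light tails, $u\sim s_0$ was proved for offspring laws with a pure power tail in \cite{HJRS1} (centered $L$) and \cite{Pro2} (positive mean), assuming a moment of order larger than $\alpha^*$. It was proved in \cite{HJRS2} for spectrally negative stable processes, with an implicit constant that Theorem \ref{theo:3} identifies. For centered branching random walks we refer to Lalley \& Shao \cite{LS1}, Leh\'ericy \cite{Leh} and Aurillard \& Mourichoux \cite{AM}. The last paper proves the discrete analogue of the sufficiency in Theorem \ref{theo:3} $ii)$ for $\rho=2$, under a two-sided version of our condition.

To our knowledge, the new points are the treatment of arbitrary critical offspring laws and arbitrary negative jumps, the necessity of the conditions, Theorem \ref{theo:2}, and the asymptotics at the transition. We use no Laplace transform of $u$. We rely instead on the classical method of sub- and supersolutions, which already served in \cite{LS2} to get a priori bounds.

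\subsection{An integral equation for $u$}
The function $\psi'$ takes values in $[0,1]$ and is nondecreasing and concave. Consequently, for $A\geq1$ and $0<s\leq1/A$,
\begin{equation}\label{eq:psi}
A\psi(s)\leq\psi(As)\leq A^2\psi(s),\qquad \psi(s)\leq s\psi'(s)\leq2\psi(s),\qquad 0\leq s^2\psi''(s)\leq2\psi(s).
\end{equation}
In particular $p_0s^2\leq\psi(s)\leq s$, the function $\phi(s)=\psi(s)/s$ is nondecreasing, and \eqref{eq:jump} is equivalent to $\psi(u)\sim\bP$. The function $F(s)=s-\psi(s)$ is nondecreasing and concave, with $F(0)=0$ and $F(s)<s$ for $s>0$.

Let $(\mu_0,\eta^2,\Pi)$ be the triplet of $L$ for the truncation $\omega(y)=(-1)\vee(y\wedge1)$. The process $X_t=x-L_t$ has generator
$$\A f(x)=\frac{\eta^2}2f''(x)-\mu_0f'(x)+\int_\R\big(f(x-y)-f(x)+\omega(y)f'(x)\big)\Pi(dy).$$
It acts on $C_b^2(\R)$, which we equip with the norm $\|f\|=\sum_{j\leq2}\sup|f^{(j)}|$. Note that $u$ is nonincreasing, equals $1$ on $(-\infty,0]$, and tends to $0$.

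\begin{lemma}\label{lem:eq}
Let $I\subset(0,+\infty)$ be an open interval and $\tau$ the exit time of $X$ from $I$. For $f\in C^2_b(\R)$, the function $\Delta=u-f$ satisfies, for $x\in I$,
\begin{equation}\label{eq:u}
\Delta(x)=\E\big[e^{-\tau}\Delta(X_\tau)\big]+\E\left[\int_0^\tau e^{-t}\big(\Delta+\A f-\psi(u)\big)(X_t)\,dt\right].
\end{equation}
\end{lemma}

\begin{proof}
Let $\e$ be the lifetime of the ancestor. By quasi-left-continuity, the running supremum of $L$ a.s.\ does not reach $x$ before $L$ enters $[x,+\infty)$. Condition on the past at time $\tau\wedge\e$. The probability of $\{{\bf M}\geq x\}$ is then $u(X_\tau)$ if $\tau<\e$, and $1-\sum_np_n(1-u(X_\e))^n=F(u(X_\e))$ if $\e<\tau$. Hence
$$u(x)=\E\big[e^{-\tau}u(X_\tau)\big]+\E\left[\int_0^\tau e^{-t}F(u(X_t))\,dt\right].$$
We subtract Dynkin's formula $f(x)=\E[e^{-\tau}f(X_\tau)]+\E[\int_0^\tau e^{-t}(f-\A f)(X_t)dt]$.
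\end{proof}

Let $\W$ be the set of nonincreasing functions $w\in C^2_b(\R)$ with values in $(0,1]$ that equal $1$ on $(-\infty,0]$ and tend to $0$. Any positive nonincreasing $C^2$ function on a half-line that tends to $0$ and has bounded derivatives coincides near $+\infty$ with an element of $\W$.

\begin{lemma}\label{lem:comp}
Let $I$ and $f$ be as above, $w\in\W$ and $R,R'\geq0$.
\begin{enumerate}[$i)$]
\item If $u\leq f$ outside $I$ and $\sup_I(\A f-\psi(u))<0$, then $u\leq f$. If $u\geq f$ outside $I$ and $\inf_I(\A f-\psi(u))>0$, then $u\geq f$.
\item If $\A w\geq\psi(w)$ on $(R,+\infty)$, then $u\geq w(\cdot+R)$.
\item If $\A w\leq\psi(w)$ on $(R,+\infty)$ and $u(R')\leq w(R)$, then $u\leq w(\cdot-R')$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that $u\leq f$ outside $I$, and let $S=\sup\Delta^+$. If $\A f-\psi(u)\leq-c<0$ on $I$, then \eqref{eq:u} gives $S\leq(S-c)^+$, so $S=0$. If $0\leq f\leq1$ and $\A f\leq\psi(f)$ on $I$, the integrand in \eqref{eq:u} is at most $e^{-t}(F(u)-F(f))(X_t)\leq e^{-t}F(S)$, because $F$ is nondecreasing and subadditive. Hence $S\leq F(S)$, and again $S=0$. Both arguments also work with the inequalities reversed.

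This proves $i)$. For $ii)$, take $f=w(\cdot+R)$ and $I=(0,+\infty)$. For $iii)$, take $f=w(\cdot-R')$ and $I=(R+R',+\infty)$. Here $f=1$ on $(-\infty,R']$, and $f\geq w(R)\geq u$ on $[R',R+R']$.
\end{proof}

\begin{remark}
We shall often look at $\A$ on the scale $x$. Let $\Pi_x$ be the image of $\Pi$ under $y\mapsto y/x$, and set
$$d_x=\frac1x\left(\mu_0+\int_\R\big(x\omega(y/x)-\omega(y)\big)\Pi(dy)\right),\qquad\nu_x(dy)=\frac{\eta^2}{x^2}\delta_0(dy)+(1\wedge y^2)\Pi_x(dy).$$
Then $h(x)=|d_x|+\nu_x(\R)$ is a version of Pruitt's function \cite{Pru}, and it tends to $0$. We have
\begin{equation}\label{eq:Ax}
\A_xf(z):=\A[f(\cdot/x)](xz)=-d_xf'(z)+\int H_f(z,y)\,\nu_x(dy),
\end{equation}
where $H_f(z,y)=\big(f(z-y)-f(z)+\omega(y)f'(z)\big)/(1\wedge y^2)$ and $H_f(z,0)=f''(z)/2$. Thus
\begin{equation}\label{eq:h}
|\A_xf|\leq Ch(x)\|f\|.
\end{equation}
If $f$ has limits at $\pm\infty$, then $H_f$ is continuous on $\R\times[-\infty,+\infty]$.

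By the continuity theorem for infinitely divisible laws \cite[Theorem 8.7]{Sat}, $L_{T(x)}/x$ converges in law if and only if $T(x)d_x$ converges and $T(x)\nu_x$ converges weakly. The limits are the corresponding characteristics of the limit law. In particular, the condition of Theorem \ref{theo:1} reads
\begin{equation}\label{eq:crit}
h(x)q(x)=o\big(\bP(x)\big).
\end{equation}
\end{remark}

Theorem \ref{theo:1} and its corollary are proved in Section \ref{sec:2}, Theorem \ref{theo:2} in Section \ref{sec:3}, and Theorem \ref{theo:3} in Section \ref{sec:4}. Each time, we estimate $\A$ on a family of test functions and then apply Lemma \ref{lem:comp}. The constants $C,c>0$ may change from line to line.

\section{The one big jump case}\label{sec:2}

\subsection{Preliminary lemma}
Fix a smooth nondecreasing function $\zeta$, equal to $0$ on $(-\infty,1/4]$ and to $1$ on $[1/2,+\infty)$.

\begin{lemma}\label{lem:J}
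Let $w\in\W$ satisfy $x^jw^{(j)}(x)=O(w(x))$ for $j=1,2$, and set $f_x(z)=\zeta(z)w(xz)/w(x)$. Then $\|f_x\|=O(1)$ and
$$\A w(x)=J(x)+w(x)\A_xf_x(1),\qquad\text{with }\bP(x)\leq J(x)\leq\bP(x/2).$$
Under \eqref{H}, we have $J\sim\bP$.
\end{lemma}

\begin{proof}
The bound on $w'$ gives $w(x/4)=O(w(x))$, and the bound on $\|f_x\|$ follows. The function $w-w(x)f_x(\cdot/x)$ lies between $0$ and $w$, equals $1$ on $(-\infty,0]$, and vanishes on $[x/2,+\infty)$. Its image under $\A$ at the point $x$ is therefore
$$J(x)=\int_\R\big(1-\zeta(1-y/x)\big)w(x-y)\,\Pi(dy)\in\big[\bP(x),\bP(x/2)\big].$$
For $\eps<1/2$ we also have $J(x)\leq\bP((1-\eps)x)+w(\eps x)\bP(x/2)$, which gives the last claim.
\end{proof}

\subsection{Proof of Theorem \ref{theo:1}: the condition is sufficient}
Let $A>0$, and take $w\in\W$ with $\psi(w)=Ag$ near $+\infty$. Differentiating gives $\psi'(w)w'=Ag'$ and $\psi'(w)w''=Ag''-\psi''(w)w'^2$. By \eqref{eq:psi}, it follows that $x^jw^{(j)}=O(w)$ for $j=1,2$, and that $w=O(q)$. Lemma \ref{lem:J}, \eqref{eq:h} and \eqref{eq:crit} now give
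$$\A w=(1+o(1))\bP+O(hq)\sim\psi(w)/A .$$
By Lemma \ref{lem:comp}, if $A>1$ there is $R'$ such that $\psi(u(x))\leq Ag(x-R')$ for large $x$. If $A<1$, there is $R$ such that $\psi(u(x))\geq Ag(x+R)$ for large $x$. Letting $A\to1$ yields $\psi(u)\sim\bP$. \qed

\subsection{Proof of Theorem \ref{theo:1}: the condition is necessary}
Suppose that $\psi(u)\sim\bP$ but that \eqref{eq:crit} fails. There are then $\delta>0$ and $x_n\to+\infty$ such that
\begin{equation}\label{eq:delta}
u_nh_n\geq\delta\,\bP(x_n),\qquad\text{where }u_n=u(x_n),\quad h_n=h(x_n).
\end{equation}
By \eqref{eq:psi} and \eqref{H}, locally uniformly in $z>0$,
\begin{equation}\label{eq:ratio}
z^{-\alpha}\wedge z^{-\alpha/2}-o(1)\leq u(zx_n)/u_n\leq z^{-\alpha}\vee z^{-\alpha/2}+o(1).
\end{equation}
We shall show that these polynomial bounds are incompatible with the rescaled motion, which has no positive jumps in the limit.

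Along a subsequence, $d_{x_n}/h_n\to d$ and $\nu_{x_n}/h_n\to\nu$ weakly on $[-\infty,+\infty]$, where $|d|+\nu([-\infty,+\infty])=1$. For every $\eps>0$, \eqref{eq:delta} gives $\bP(\eps x_n)/h_n=O(u_n)\to0$. Hence $\nu$ is carried by $[-\infty,0]$. For $\lambda>0$, put
$$\Psi(\lambda)=d\lambda+\int_{[-\infty,0]}\frac{e^{\lambda y}-1-\lambda\omega(y)}{1\wedge y^2}\,\nu(dy),$$
the integrand being $\lambda^2/2$ at $y=0$. Let $f\in C_b^2(\R)$ be constant near $-\infty$ and equal to $Be^{-\lambda(z-1)}+B'$ on $[1,+\infty)$. By \eqref{eq:Ax},
\begin{equation}\label{eq:exp}
h_n^{-1}\A_{x_n}f(z)\longrightarrow B\,\Psi(\lambda)e^{-\lambda(z-1)}\qquad\text{locally uniformly on }[1,+\infty).
\end{equation}
The function $\Psi$ is convex, and $\Psi(0+)=-\nu(\{-\infty\})\leq0$. It cannot vanish on an interval $(0,\lambda_0)$, since this would force $\nu=0$ and $d=0$. One of the following two cases therefore occurs.

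\medskip\noindent\emph{First case: $\Psi(\lambda)<0$ for some $\lambda>0$.}
Choose $z_1>1$ and $B'>0$ such that $2e^{-\lambda(z_1-1)}+B'<z_1^{-\alpha}$, and then $Z>1$ such that $Z^{-\alpha/2}<B'$. Let $\eps\in(0,1/4)$. Take $f\geq0$ as above, with $B=2$ and $f(z)\geq2z^{-\alpha}$ on $[\eps,1]$. Take also a smooth $\chi$ with $1_{(-\infty,\eps]}\leq\chi\leq1_{(-\infty,2\eps]}$, and set
$$f_n(x)=\chi(x/x_n)+u_nf(x/x_n).$$
By \eqref{eq:ratio} and the monotonicity of $u$, for large $n$ we have $u\leq f_n$ outside $I_n=(x_n,Zx_n)$. For $x\in I_n$, the first term of $f_n$ contributes at most $\bP((1-2\eps)x)$ to $\A f_n(x)$, while $\psi(u(x))\sim\bP(x)$. So \eqref{eq:delta} and \eqref{eq:exp} give
$$\sup_{I_n}\frac{\A f_n-\psi(u)}{\bP(x_n)}\leq(1-2\eps)^{-\alpha}-1-2\delta|\Psi(\lambda)|e^{-\lambda(Z-1)}+o(1).$$
Since $\lambda$ and $Z$ do not depend on $\eps$, this is negative for small $\eps$ and large $n$. Lemma \ref{lem:comp} $i)$ then gives $u(z_1x_n)\leq u_nf(z_1)$. As $f(z_1)<z_1^{-\alpha}$, this contradicts \eqref{eq:ratio}.

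\medskip\noindent\emph{Second case: $\Psi>0$ on $(0,+\infty)$.}
Choose $\lambda>0$ and $c>0$ with $e^{-\lambda}-c>2^{-\alpha/2}$, and then $Z>2$ with $e^{-\lambda(Z-1)}\leq c$. Take $f\leq1$ as above, with $B=1$, $B'=-c$ and $f=0$ on $(-\infty,0]$. Take a smooth $\chi$ with $1_{(-\infty,-1]}\leq\chi\leq1_{(-\infty,0]}$, and set $f_n(x)=\chi(x)+u_nf(x/x_n)$. Then $f_n\leq u$ outside $I_n=(x_n,Zx_n)$. Since $\A\chi(x)\geq\bP(x+1)$ for $x>0$,
$$\inf_{I_n}\frac{\A f_n-\psi(u)}{\bP(x_n)}\geq\delta\,\Psi(\lambda)e^{-\lambda(Z-1)}-o(1).$$
Lemma \ref{lem:comp} $i)$ gives $u(2x_n)\geq u_nf(2)$ for large $n$, which again contradicts \eqref{eq:ratio}. \qed

\subsection{Proof of Corollary \ref{cor}}
If $m<1$, then $\psi(s)\sim(1-m)s$ at $0$, so $t_x$ is bounded and $i)$ follows.

In general $q\leq(\bP/p_0)^{1/2}$, with equality when $p_0=p_2=1/2$. Hence \eqref{eq:crit} holds for every $\boldsymbol p$ if and only if $h^2=o(\bP)$. In the setting of $ii)$, pick $\rho'$ with $\alpha/2<\rho'<\min(\alpha,\rho,1)$. Then $\Pi(\{|y|\geq x\})=O(x^{-\rho'})$, and integration by parts gives $h(x)=O(x^{-\rho'})$. This proves $ii)$, since $\bP(x)=\kappa x^{-\alpha}$ in the stable case. For $iii)$, we have $h(x)\sim|\mu|/x$ in the first case and $h(x)\sim\sigma^2/x^2$ in the second. \qed

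\section{The general case}\label{sec:3}

The three operators of Theorem \ref{theo:2} all have the form
\begin{equation}\label{eq:Dgen}
\D f(x)=\frac a2f''(x)-bf'(x)+\int_0^{+\infty}\big(f(x+y)-f(x)\big)\Lambda(dy),
\end{equation}
where $\Lambda$ is a finite measure. In case $i)$ we have $a=0$, $\Lambda=0$, $b\neq0$, $\alpha>1$, and we set $k=1$. In the other two cases $a>0$, and we set $k=2$. The existence of $v$ is proved in the Appendix. From now on, $v$ is any solution as in Theorem \ref{theo:2}, and $\ell(x)=x/\log x$.

\subsection{Preliminary lemma}
Since $\psi$ is arbitrary, $v$ need not be regularly varying. The following estimates replace that property.

\begin{lemma}\label{lem:v}
For large $x$, the function $v$ is nonincreasing and satisfies:
\begin{enumerate}[$i)$]
\item $x^{-N}\leq v(x)\leq x^{-\beta}$ for some $N,\beta>0$;
\item $|v^{(j)}(x)|\leq Cv(x)/\ell(x)^j$ for $j=1,2,3$;
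\item $x^{-k-\delta}v(x)=O\big(\psi(v(x))+g(x)\big)$ for every $\delta>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
If the maximum of $f$ over $[y_0,+\infty)$ is attained at a point $y>y_0$, then $\D f(y)\leq0$. Let $\LL=\D-\psi'(v)$. For functions tending to $0$ at infinity, we deduce two maximum principles on $[y_0,+\infty)$:
\begin{itemize}
\item[(P1)] if $f_1,f_2$ have values in $[0,1]$, $f_1(y_0)\leq f_2(y_0)$ and $\D f_1-\psi(f_1)\geq\D f_2-\psi(f_2)$, then $f_1\leq f_2$;
\item[(P2)] if $f(y_0)\leq0$ and $\LL f\geq0$, then $f\leq0$.
\end{itemize}

\emph{Point $i)$.} Let $0<\beta<\min(\alpha/2,1)$ and $f(x)=(x/x_1)^{-\beta}$. If $x_1$ is large, then on $[x_1,+\infty)$
$$\D f+g\leq Cf/x+x^{-2\beta}\leq(Cx_1^{-1}+x_1^{-2\beta})f^2\leq\psi(f).$$
Hence $v\leq f$ by (P1). Next, let $N>\alpha$ and $f(x)=cx^{-N}$ with $c\leq1$. On a half-line that does not depend on $c$, we have $\D f-\psi(f)\geq-Cf\geq-g$. So $v\geq f$ there if $c$ is small. The constants are absorbed by changing $\beta$ and $N$.

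\emph{Point $ii)$.} We first check that (P2) applies to the derivatives of $v$. If $k=2$, the equation shows that the derivative of $\frac a2v'-bv$ tends to $0$. Since $v\to0$, we get $v'(x+t)-v'(x)\to0$ uniformly in $t\in[0,1]$, and so $v'\to0$. The equation and its derivative then give $v''\to0$ and $v'''\to0$, and further differentiation shows that $v$ is $C^5$. If $k=1$, then $v$ is smooth and $v',v''\to0$. In this case $v'''\to0$ follows from \eqref{eq:psi} and the twice differentiated equation, once the case $j=1$ below is established.

Set $G=g+v\psi'(v)-\psi(v)=g+\int_0^vs\psi''(s)\,ds$. From \eqref{eq:v},
\begin{gather*}
\LL v=-G,\qquad\LL v'=-g',\qquad\LL v''=\psi''(v)v'^2-g'',\\
\LL v'''=3\psi''(v)v'v''+\psi'''(v)v'^3-g'''.
\end{gather*}
There are arbitrarily large points where $v'\leq0$, and $\LL v'\geq0$. By (P2), $v$ is eventually nonincreasing.

The function $\psi''$ is nonnegative, nonincreasing and convex. Thus $s|\psi'''(s)|\leq2\psi''(s/2)$, and
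$$v^2\psi''(v)+v^3|\psi'''(v)|\leq3v^2\psi''(v/2)\leq24\,G .$$
We now argue by induction on $j$. Fix a large $x$ and write $\ell=\ell(x)$. The formulae above and the bounds of lower order give
$$|\LL v^{(j)}|\leq C\ell^{-j}G\qquad\text{on }[x/2,+\infty).$$
Moreover, there is $y_0\in[x/2,x]$ such that $|v^{(j)}(y_0)|\leq C\ell^{-j}v(y_0)$. For $j=1$, this follows from Point $i)$ and the mean value theorem for $\log v$ on $[x/2,x]$. For $j\geq2$, apply the mean value theorem to $v^{(j-1)}$ on $[x-\ell,x]$, noting that $v(x-\ell)\leq Cv(x)$ by the case $j=1$. We conclude by applying (P2) on $[y_0,+\infty)$ to $\pm v^{(j)}-C\ell^{-j}v$.

\emph{Point $iii)$.} If $\alpha\leq1$, then $k=2$ and the claim is obvious. Assume $\alpha>1$. We have $\D e^{-\lambda x}=\Psi_\D(\lambda)e^{-\lambda x}$, where
$$\Psi_\D(\lambda)=\frac a2\lambda^2+b\lambda+\int_0^{+\infty}(e^{-\lambda y}-1)\Lambda(dy).$$

Suppose first that $\Psi_\D'(0+)\geq0$. Then $\Psi_\D(\lambda)\geq c\lambda^k$ for all $\lambda>0$. Given a large $x$, let $\lambda=(\phi(v(x))/c)^{1/k}$ and $f(y)=v(x)e^{-\lambda(y-x)}$. On $[x,+\infty)$ we have $\D f\geq\phi(v(x))f\geq\psi(f)$, so $f\leq v$ by (P1). Comparing derivatives at $x$ gives $|v'|\leq C\phi(v)^{1/k}v$. Since $0\leq s\phi'(s)\leq\phi(s)$, the function $\phi(v)^{-1/k}$ has a bounded derivative. Therefore $\phi(v(x))\geq cx^{-k}$, which proves the claim.

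Suppose next that $\Psi_\D'(0+)<0$. Then $\Psi_\D(\lambda)\leq-c\lambda$ near $0$. For $0<\beta'<\alpha-1$ and large $x$,
$$\D x^{-\beta'}=\frac1{\Gamma(\beta')}\int_0^{+\infty}\Psi_\D(\lambda)e^{-\lambda x}\lambda^{\beta'-1}d\lambda\leq-cx^{-\beta'-1}\leq-g(x).$$
For $C\geq1$ we obtain $\D(v-Cx^{-\beta'})\geq\psi(v)>0$ on a fixed half-line. This function has no interior maximum there, so $v\leq Cx^{-\beta'}$ if $C$ is large. It remains to take $\beta'>\alpha-1-\delta$.
\end{proof}

\subsection{Analysis of the generator}
Fix a large $y_1$. For $A\in[1/2,2]$ and $r\in[1/2,3/2]$, choose $w=w_{A,r}\in\W$ equal to $Av^r$ on $[y_1,+\infty)$.

\begin{lemma}\label{lem:gen}
There exists $\delta>0$ such that, uniformly in $A$ and $r$, as $y\to+\infty$,
$$\A w(y)=\D w(y)+(1+o(1))\bP(y)+O\big(y^{-k-2\delta}w(y)\big).$$
\end{lemma}

\begin{proof}
Write $\ell=\ell(y)$. By Lemma \ref{lem:v}, $w(y)\leq2y^{-\beta/2}$ and
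\begin{equation}\label{eq:w}
|w^{(j)}|\leq Cw(y)\ell^{-j}\qquad\text{on }[y-\ell,+\infty),\quad0\leq j\leq3 .
\end{equation}
The jumps larger than $\ell$ contribute $J=\int_{z>\ell}(w(y-z)-w(y))\Pi(dz)$. For $\eps\in(0,1)$,
$$(1-w(y))\bP(y)\leq J\leq\bP((1-\eps)y)+w(\eps y)\bP(\ell).$$
Potter's bounds give $\bP(\ell)\leq(\log y)^{\alpha+1}\bP(y)$ for large $y$. Hence $J\sim\bP(y)$.

Consider first the operator \eqref{eq:D}. The jumps below $-1$ contribute equally to $\A$ and to $\D$. What remains of $L$ is a L\'evy process with jumps in $[-1,\ell]$, whose mean and variance at time $1$ we call $b_\ell$ and $a_\ell$. By Taylor's formula and \eqref{eq:w}, its contribution differs from $\frac a2w''(y)-bw'(y)$ by at most
$$Cw(y)\left(\frac{|b_\ell-b|}{\ell}+\frac{|a_\ell-a|}{\ell^2}+\frac1{\ell^3}\int_{[-1,\ell]}|z|^3\,\Pi(dz)\right)\leq w(y)\,y^{-\min(\alpha,3)+o(1)}.$$
The last inequality follows from Karamata's theorem and the definitions of $a$ and $b$. If $\alpha\leq3$, this error is $o(\bP(y))$ because $w(y)\leq2y^{-\beta/2}$. If $\alpha>3$, it is $O(y^{-5/2}w(y))$. This proves the lemma for \eqref{eq:D}.

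In cases $i)$ and $ii)$ of Theorem \ref{theo:2}, we have $\E|L_1|^{k+\delta_0}<+\infty$ for some $\delta_0\in(0,1)$, and so $\alpha>k$. For $z<-1$, expand $w(y-z)-w(y)$ to order $k$. By \eqref{eq:w}, the remainder is at most
$$Cw(y)\min\big((|z|/\ell)^k,(|z|/\ell)^{k+1}\big)\leq Cw(y)(|z|/\ell)^{k+\delta_0}.$$
After integration against $\Pi$, the operator \eqref{eq:D} applied to $w$ equals $-\mu w'$ in case $i)$ and $\frac{\sigma^2}2w''$ in case $ii)$, up to $O(w(y)\ell^{-k-\delta_0})$. This completes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{theo:2}}
On $[y_1,+\infty)$, write $w=Bv$ with $B=Av^{r-1}$. By Lemma \ref{lem:v} $iii)$, the last error term in Lemma \ref{lem:gen} is at most $Cy^{-\delta}B(\psi(v)+g)$.

Let $A\in(1,2]$ and $r=1-\eps$, where $0<\eps\leq\eps_0<1/2$ and $A(1-\eps_0)>1$. Then $B\geq A$, so $\psi(w)\geq B\psi(v)$ by \eqref{eq:psi}. The concavity of $s\mapsto s^r$ and \eqref{eq:Dgen} give $\D w\leq rB\,\D v=rB(\psi(v)-g)$. Therefore
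$$\A w-\psi(w)\leq-B(\eps-Cy^{-\delta})\psi(v)-\big(B(1-\eps-Cy^{-\delta})-1-o(1)\big)g .$$
The right-hand side is nonpositive for $y\geq R_\eps:=C_A\eps^{-1/\delta}$, where $C_A$ does not depend on $\eps$. Since $w(R_\eps)\geq R_\eps^{-N}$, Lemma \ref{lem:comp} $iii)$ gives
\begin{equation}\label{eq:up}
u(x)\leq Av(x-R')^{1-\eps}\qquad\text{whenever }u(R')\leq R_\eps^{-N}\text{ and }x\geq R'+y_1 .
\end{equation}
Using \eqref{eq:up} once with $\eps=\eps_0$, we get $u(x)=O(x^{-\beta/2})$. Now fix a large $x$ and take $\eps=(\log x)^{-2}$. Then $R_\eps$ is a constant times a power of $\log x$, so $R'=\sqrt x$ is allowed in \eqref{eq:up}. Lemma \ref{lem:v} gives $v(x-\sqrt x)\sim v(x)$ and $v(x)^\eps\to1$. Hence $\limsup u/v\leq A$.

Similarly, let $A\in[1/2,1)$ and $r=1+\eps$, where $0<\eps\leq\eps_0<1/2$ and $A(1+\eps_0)<1$. Now $B\leq A$ and $\psi(w)\leq B\psi(v)$, and convexity gives $\D w\geq rB(\psi(v)-g)$. Thus
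$$\A w-\psi(w)\geq B(\eps-Cy^{-\delta})\psi(v)+\big(1-o(1)-B(1+\eps+Cy^{-\delta})\big)g\geq0$$
for $y\geq R_\eps=C_A\eps^{-1/\delta}$. Lemma \ref{lem:comp} $ii)$ gives $u(x)\geq Av(x+R_\eps)^{1+\eps}$. Taking again $\eps=(\log x)^{-2}$, we obtain $\liminf u/v\geq A$. The theorem follows by letting $A\to1$. \qed

\section{The regularly varying case}\label{sec:4}

\subsection{Preliminary lemma}
Under \eqref{eq:Y}, the product $T(x)h(x)$ has a finite positive limit.

\begin{lemma}\label{lem:rv}
Assume \eqref{eq:Y}, and let $f$ be regularly varying with index $-\theta<0$. There exists $w\in\W$ such that $w\sim f$ and, with $J$ as in Lemma \ref{lem:J},
$$\A w(x)=J(x)+\left(c_Y\frac{\Gamma(\theta+\rho)}{\Gamma(\theta)}+o(1)\right)\frac{w(x)}{T(x)}.$$
\end{lemma}

\begin{proof}
By \cite[Theorem 1.8.2]{BGT}, we may choose $w\sim f$ such that $xw'/w\to-\theta$ and $x^2w''/w\to\theta(\theta+1)$. By the uniform convergence theorem, the functions $f_x$ of Lemma \ref{lem:J} converge for $\|\cdot\|$ to $f_\infty(z)=\zeta(z)z^{-\theta}$. Let $\A_Y$ be the analogue of $\A$ for the L\'evy process with law $Y$ at time $1$. From \eqref{eq:Ax} and \eqref{eq:h} we get $T(x)\A_xf_x(1)\to\A_Yf_\infty(1)$.

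This process has no positive jumps, so $\A_Yf_\infty(1)$ depends only on the values of $f_\infty$ on $[1,+\infty)$. Moreover $\A_Ye^{-\lambda z}=c_Y\lambda^\rho e^{-\lambda z}$. Writing $z^{-\theta}=\Gamma(\theta)^{-1}\int_0^{+\infty}e^{-\lambda z}\lambda^{\theta-1}d\lambda$ gives the constant.
\end{proof}

\subsection{Proof of Theorem \ref{theo:3} $i)$}
The function $x\mapsto t_x$ is regularly varying with index $\alpha(1-1/\gamma)$. If $\alpha<\alpha^*$, this index is smaller than $\rho$, so \eqref{eq:crit} holds.

Assume now that $\alpha\geq\alpha^*$, and write \eqref{eq:s} as $\phi(s)-\bP/s=K/T$. The left-hand side is increasing in $s$. For large $x$ there is thus a unique root $s=s(x)$, and it tends to $0$. Put $\Sigma=\phi(s)+\bP/s$, so that $\Sigma\geq|K|/T$. For fixed $A\neq1$,
\begin{equation}\label{eq:sign}
A^{\gamma-1}\phi(s)-\frac{\bP}{As}-\frac KT=(A^{\gamma-1}-1)\phi(s)+(1-A^{-1})\frac{\bP}s .
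\end{equation}
This quantity has the sign of $A-1$, and its modulus is at least $c\,\Sigma$.

Let us check that $s$ is regularly varying with index $-\theta$.
\begin{itemize}
\item If $\alpha>\alpha^*$ and $c_Y>0$, then $\phi(s)\geq K/T$ gives $s\geq x^{-\theta+o(1)}$. Hence $T\bP/s\to0$ and $\phi(s)\sim K/T$.
\item If $\alpha>\alpha^*$ and $c_Y<0$, then $s\leq T\bP/|K|=x^{-\theta+o(1)}$. Hence $T\phi(s)\to0$ and $s\sim T\bP/|K|$.
\item If $\alpha=\alpha^*$, then $\theta(\gamma-1)=\alpha-\theta=\rho$. Fix $z>0$ and let $s'=Az^{-\theta}s(x)$. Then $\phi(s')-\bP(zx)/s'-K/T(zx)$ equals $z^{-\rho}$ times \eqref{eq:sign}, up to $o(\Sigma(x))$. It therefore has the sign of $A-1$ for large $x$, and so $s(zx)\sim z^{-\theta}s(x)$.
\end{itemize}

Now apply Lemma \ref{lem:rv} with $f=As$. Since $J\sim\bP$,
$$\frac{\psi(w)-\A w}{As}=A^{\gamma-1}\phi(s)-\frac{\bP}{As}-\frac KT+o(\Sigma),$$
which has the sign of $A-1$ for large $x$. Lemma \ref{lem:comp} gives $\limsup u/s\leq A$ for every $A>1$, and $\liminf u/s\geq A$ for every $A<1$. \qed

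\subsection{Proof of Theorem \ref{theo:3} $ii)$}
The function $s_0$ is regularly varying with index $-\theta$. Applied with $f=As_0$, Lemma \ref{lem:rv} gives $w\in\W$ such that
\begin{equation}\label{eq:s0}
\A w=J+(A+o(1))\psi(s_0)\qquad\text{and}\qquad\psi(w)\sim A^\gamma\psi(s_0).
\end{equation}
If $\bP=o(\psi(s_0))$, then $J(x)\leq\bP(x/2)=o(\psi(s_0(x)))$, and Lemma \ref{lem:comp} gives $u\sim s_0$ as before.

Conversely, suppose that $u\sim s_0$ and that $\bP(x_n)\geq\delta\psi(s_0(x_n))$ for some $\delta>0$ and $x_n\to+\infty$. Take $w$ as in \eqref{eq:s0} with $A=1$, and let $\eps\in(0,1)$. Since $u\sim w$ and $u>0$, there is $R$ such that $(1-\eps)w(\cdot+R)\leq u$ on $\R$. Fix a smooth $\chi$ with support in $(1/4,1/2)$ and $\chi(1/3)=1$, and set
$$f_n(x)=(1-\eps)w(x+R)+2\eps s_0(x_n/3)\chi(x/x_n).$$
Then $f_n\leq u$ outside $I_n=(x_n/4,x_n/2)$. For large $n$ and $x\in I_n$, we have $J(x+R)\geq\bP(x_n)$. We also have $hs_0=O(\psi(s_0))$. So \eqref{eq:h} and \eqref{eq:s0} give
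$$\inf_{I_n}\big(\A f_n-\psi(u)\big)\geq\big((1-\eps)\delta-C\eps-o(1)\big)\psi(s_0(x_n)),$$
where $C$ does not depend on $\eps$. For small $\eps$, Lemma \ref{lem:comp} $i)$ yields $u(x_n/3)\geq(1+\eps-o(1))s_0(x_n/3)$. This contradicts $u\sim s_0$. \qed

\section{Appendix}

We complete the proof of Theorem \ref{theo:2} by constructing a solution of \eqref{eq:v}.

\begin{lemma}
Let $\D$ be given by \eqref{eq:Dgen}, with $(a,b)\neq(0,0)$. On some half-line, Equation \eqref{eq:v} has a classical solution with values in $(0,1)$ that tends to $0$.
\end{lemma}

\begin{proof}
Choose $x_0$ such that $g\leq p_0$ on $[x_0,+\infty)$, and let $\lambda=1+\Lambda((0,+\infty))$. For $x>x_0$, let $\xi$ be a Brownian motion started at $x$ with variance $a$ and drift $-b$. Let $\tau\leq+\infty$ be its hitting time of $x_0$. Define
$$\mathcal Tf(x)=\E\left[e^{-\lambda\tau}+\int_0^\tau e^{-\lambda t}\left(F(f(\xi_t))+g(\xi_t)+\int_0^{+\infty}f(\xi_t+y)\Lambda(dy)\right)dt\right].$$
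This map is monotone. Since $F(1)=1-p_0$, it preserves the set of measurable functions with values in $[0,1]$. The iterates $\mathcal T^n0$ therefore increase to a fixed point $v$, which is positive because $g>0$.

The Green operator of $\lambda-\frac a2\frac{d^2}{dx^2}+b\frac d{dx}$ maps bounded functions to continuous functions, and bounded continuous functions to classical solutions. Hence $v$ is continuous and solves
$$\lambda v-\frac a2v''+bv'=F(v)+g+\int_0^{+\infty}v(\cdot+y)\Lambda(dy),$$
which is \eqref{eq:v}. Finally, let $c=\limsup_{x\to+\infty}v(x)$. Fatou's lemma applied to $v=\mathcal Tv$ gives $\lambda c\leq F(c)+(\lambda-1)c$. Thus $\psi(c)\leq0$ and $c=0$. In particular, $v<1$ on a half-line.
\end{proof}

\end{document}
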